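\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times,fancybox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}

\title{A Simple Deterministic Streaming Algorithm\\ for Promised Dynamic Vertex Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph that is too large to store may still have a small vertex cover.
Chitnis, Cormode, Hajiaghayi and Monemizadeh showed how to find one in a single
pass over a stream of edge insertions and deletions. Under the \emph{promise}
that a cover of size at most $k$ exists at all times, their randomized
algorithm uses $\tilde O(k^2)$ space and extracts a solution in time
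$\tilde O(2^{2k^2})$.

We give a short, self-contained proof of this theorem that uses no matchings,
hashing or sampling. The algorithm has three steps and is deterministic. On $n$
vertices it uses $O(k^2\log n)$ bits, and after any update it can extract a
minimum vertex cover in time $O(2^kk^3)$.
\end{abstract}

\section{Introduction}

A streaming algorithm sees a graph one edge update at a time, and must forget
most of what it sees. For Vertex Cover, it is safe to forget the edges at a
vertex whose degree is so high that the vertex belongs to every small solution.
Deletions make this harder, because the degree may drop and the forgotten edges
then matter again.

Earlier algorithms respond by retaining the ability to sample edges at each
high-degree vertex. We observe that, under the promise, no such edge ever has
to be produced while the vertex has many of them. A counter already shows that
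the vertex is in the solution. The edges themselves are needed only when few
are left, and then they can be read off a single polynomial.

\subsection{Parameterized Complexity}

A \emph{vertex cover} of a graph $G$ is a set of vertices that meets every
edge. The problem $VC(k)$ asks for a vertex cover of size at most $k$. Its
classical kernel, due to S.~Buss (see~\cite{BG93}), rests on two facts about
any such cover $C$.
\begin{enumerate}
\item[(B1)] Every vertex of degree greater than $k$ lies in $C$, since
otherwise all of its neighbors would.
\item[(B2)] A subgraph of $G$ with maximum degree at most $k$ has at most $k^2$
edges, since each vertex of $C$ covers at most $k$ of them.
\end{enumerate}
We need no other graph theory.

\subsection{Promised Dynamic Streaming: Our Result}

We work in the following model of Chitnis, Cormode, Hajiaghayi and
Monemizadeh~\cite{CCHM}.

\begin{definition}[Promised dynamic parameterized streaming algorithm (PDPSA)]
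A stream of edge insertions and deletions is \emph{promised} if, after every
update, the current graph has a vertex cover of size at most $k$. An
$(f(k),g(k))$-PDPSA for $VC(k)$ reads a promised stream once in
$\tilde O(f(k))$ space, and then outputs a vertex cover of size at most $k$ of
the final graph in time $\tilde O(g(k))$.
\end{definition}

The main theorem of~\cite{CCHM} states that $VC(k)$ has a
$(k^2,2^{2k^2})$-PDPSA that succeeds with probability at least $1-\delta/n^c$,
for $\delta<1$ and a constant $c$. The space bound obtained there is
$O(k^2\log^4(n/\delta))$ bits, and accordingly $\tilde O$ hides factors
polylogarithmic in the number $n$ of vertices. We prove the theorem with
success probability $1$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that reads a promised stream once, uses
$O(k^2\log n)$ bits, and after any update can output a minimum vertex cover of
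the current graph in time $O(2^kk^3)$. In particular, it is a
$(k^2,2^{2k^2})$-PDPSA for $VC(k)$ that never fails.
\end{theorem}

The stream may have any length, and may be chosen by an adversary who sees the
memory of the algorithm.

\subsection{Related Work}

The proof in~\cite{CCHM} maintains a maximal matching, with a sampling sketch
at each matched vertex. An edge may be recorded at one endpoint or at both, and
a dictionary and timestamps keep track of which. When a matched edge is
deleted, its endpoints are rematched, with separate analyses for low and high
degree. We borrow two ideas from that proof: locating an edge by the relative
age of its endpoints, and waiting until a sketch holds few edges before
decoding it in full. What we change is that sketches are kept only at vertices
forced by (B1), and that each edge is recorded exactly once. This removes the
matching, and with it the need to sample.

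The simplest earlier proof that we know is due to Chitnis, Cormode, Esfandiari,
Hajiaghayi, McGregor, Monemizadeh and Vorotnikova~\cite{CCEHMMV}. They hash the
vertices to $O(k)$ colors, sample an edge for each pair of colors, and repeat.
Their analysis combines a hashing lemma, one probability estimate for edges
between low-degree vertices, another for high-degree vertices, a union bound,
and a lemma that the sampled graph preserves the optimum. To run on a stream it
also relies on $\ell_0$-samplers (see~\cite{JST11}), which need their own
construction and analysis. Our proof uses none of these, and its only sketch is
built in a few lines in Lemma~\ref{lem:sketch}. Their method does reach further
than the theorem considered here: it needs a small cover only at the end of the
stream, and it also finds maximum matchings. See~\cite{CHKLX} for later work on
matchings.

Deterministic kernels for insertion-only streams appear in~\cite{CCHM} and in
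the work of Fafianie and Kratsch~\cite{FK14}. Iwata and Oka~\cite{IO14}, and
Alman, Mnich and Vassilevska Williams~\cite{AMV17}, maintain versions of the
Buss kernel deterministically under deletions, but store the whole graph. We
are not aware of an earlier deterministic $\tilde O(k^2)$-space algorithm for
promised streams.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the model and builds the sketch.
Section~\ref{sec:pdpsa} proves Theorem~\ref{thm:main}.
Section~\ref{sec:remarks} discusses update time and the role of the promise.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Streaming Model.}
The graph is simple, has vertex set $[n]=\{1,\dots,n\}$, and starts with no
edges. An edge is inserted only when absent and deleted only when present. We
assume $1\le k\le n$, and measure time in operations on words of $O(\log n)$
bits.

\paragraph{$k$-Sparse Recovery Sketch.}
The next lemma is known; see Ganguly and Majumder~\cite{GM06} and Eppstein and
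Goodrich~\cite{EG11}. We prove it by encoding a set as the roots of a
polynomial, an idea used by Minsky, Trachtenberg and Zippel~\cite{MTZ03}.

\begin{lemma}\label{lem:sketch}
Let $N\subseteq[n]$ start empty and change by insertions of absent elements and
deletions of present ones. There is a deterministic sketch, working in
$O(k\log n)$ bits, that always knows $|N|$ and can list $N$ whenever
$|N|\le k$.
\end{lemma}

\begin{proof}
Fix a prime $p$ with $n<p\le 2n$. Store $|N|$ and the $k+1$ coefficients, in
$\mathbb F_p$, of
\[
P(X)=\prod_{w\in N}(1-X/w)\ \bmod X^{k+1}.
\]
To insert $w$, multiply $P$ by $1-X/w$. To delete $w$, multiply $P$ by
$\sum_{i=0}^k (X/w)^i$, which is the inverse of $1-X/w$ modulo $X^{k+1}$. If
$|N|\le k$, the product has degree at most $k$, so the reduction leaves it
unchanged. Then $N$ is the set of roots of $P$, which we find by trying
$1,\dots,n$. Each operation needs room for $O(k)$ field elements.
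\end{proof}

\section{A Deterministic PDPSA for $VC(k)$}\label{sec:pdpsa}

We recall the statement to be proved.

\begin{restated}
There is a deterministic algorithm that reads a promised stream once, uses
$O(k^2\log n)$ bits, and after any update can output a minimum vertex cover of
the current graph in time $O(2^kk^3)$. In particular, it is a
$(k^2,2^{2k^2})$-PDPSA for $VC(k)$ that never fails.
\end{restated}

\subsection{Outline}

We store edges explicitly until more than $k$ of them meet at one vertex, and
then pack those edges into a sketch at that vertex. When a sketch is down to
$k$ edges, we unpack it. If both endpoints of an edge have sketches, the edge
belongs to the older sketch. Thus a new sketch never needs an edge that is
hidden inside another one, and we always know where to apply a deletion.

\subsection{Data Structures and Invariants}

\paragraph{Data Structures.}
The algorithm keeps
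\begin{itemize}
\item an ordered list $L$ of distinct vertices;
\item for each $v\in L$, a set $S_v$ of edges incident on $v$, stored only
through the sketch of Lemma~\ref{lem:sketch} for the set of their other
endpoints;
\item a set $F$ of edges, stored explicitly.
\end{itemize}

\paragraph{Home of an Edge.}
If an edge $e$ has no endpoint in $L$, its \emph{home} is $F$. Otherwise its
home is $S_v$, where $v$ is the first vertex of $L$ that is an endpoint of $e$.
Note that the home is determined by $e$ and $L$ alone.

\paragraph{Invariants.}
Initially $L$ and $F$ are empty, so the following statements hold.

\begin{center}
\shadowbox{\parbox{0.92\columnwidth}{
\begin{itemize}
\item \textbf{Invariant 1:} Each of the sets $F$ and $S_v$ ($v\in L$) consists
of exactly those edges of the current graph whose home it is.
\item \textbf{Invariant 2:} We have $|S_v|>k$ for every $v\in L$, and no vertex
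meets more than $k$ edges of $F$.
\end{itemize}
}}
\end{center}

\subsection{Inserting or Deleting an Edge}

One procedure handles both kinds of update.

\begin{center}
\fbox{\parbox{0.92\columnwidth}{
\underline{\textbf{Update$(\pm e)$}}
\begin{enumerate}
\item Insert $e$ into its home, or delete $e$ from its home, as the stream
dictates.
\item If some $v\in L$ now has $|S_v|\le k$, then list the edges of $S_v$,
discard the sketch, remove $v$ from $L$, and insert each listed edge into its
new home.
\item While some vertex $v$ meets more than $k$ edges of $F$, append $v$ to the
end of $L$ and move all edges of $F$ at $v$ into a new sketch $S_v$.
\end{enumerate}
}}
\end{center}

\begin{lemma}\label{lem:invariants}
If Invariants 1 and 2 hold before a call to {\sf Update}, then the call
terminates and they hold after it.
\end{lemma}

\begin{proof}
By Invariant 1, an inserted edge is absent from its home and a deleted edge is
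present there. So Step~1 is a legal operation, and it establishes Invariant 1
for the new graph. Removing $v$ from $L$ changes the homes of the edges of
$S_v$ and of no others. These are the edges that Step~2 moves, and
Lemma~\ref{lem:sketch} can list them because $|S_v|\le k$. In Step~3, the
vertex $v$ meets an edge of $F$, so it is not yet in $L$. Placing it
\emph{last} in $L$ changes the homes of the edges of $F$ at $v$ and of no
others, and these are the edges moved. Hence Invariant 1 is preserved.

For Invariant 2, Step~1 changes only one set, so it leaves at most one sketch
with $k$ or fewer edges. Step~2 discards that sketch and can only enlarge the
others. Each round of Step~3 creates a sketch with more than $k$ edges and
shrinks $F$. So the loop ends, and at that point no vertex meets more than $k$
edges of $F$.
\end{proof}

\subsection{Completing the Proof of Theorem~\ref{thm:main}}

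Consider the graph $G$ after any update, and let $C$ be a minimum vertex cover
of $G$. The promise gives $|C|\le k$, and Lemma~\ref{lem:invariants} gives both
invariants. By Invariant 1, the sets $S_v$ and $F$ consist of edges of $G$. So
Invariant 2, together with (B1) and (B2), yields
\[
L\subseteq C\qquad\text{and}\qquad |F|\le k^2 .
\]

\paragraph{Space.}
Between updates we therefore hold at most $k$ sketches and at most $k^2$
explicit edges. During an update, at most $k+1$ edges enter $F$. The list $L$
can shrink only in Step~2 and grow only in Step~3, so it is longest at the
start or at the end of the update. Homes, and degrees in $F$, are computed by
scanning $L$ and $F$. Thus $O(k^2\log n)$ bits suffice throughout.

\paragraph{Extracting a Cover.}
By Invariant 1, $F$ is the set of edges of $G$ that $L$ does not cover. Let $D$
be a minimum vertex cover of $F$. Then $L\cup D$ covers $G$. Since
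$C\setminus L$ covers $F$, we have $|D|\le|C|-|L|$, so $L\cup D$ is a minimum
vertex cover of $G$.

We find $D$ by the usual branching. Pick an uncovered edge of $F$, try each of
its endpoints in turn, recurse to depth at most $k$, and keep the smallest
cover found. Some branch stays inside a minimum cover of $F$, and so finds it.
The search tree has fewer than $2^{k+1}$ nodes, and each node compares at most
$k^2$ edges with at most $k$ chosen vertices. A depth-first search thus takes
$O(k)$ extra words and time $O(2^kk^3)$, which is $O(2^{2k^2})$. \qed

\section{Concluding Remarks}\label{sec:remarks}

On a promised stream, the Buss kernel can be maintained directly, with one
polynomial for each vertex that it removes. We end with two comments that the
proof does not depend on.

\paragraph{Update Time.}
The definition of a PDPSA does not restrict the time per update, and we spent
$O(nk)$ field operations on finding roots by trial. Berlekamp's trace
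method~\cite{Ber70} avoids this. Use a field of order $2^\ell\in(n,2n]$ in
Lemma~\ref{lem:sketch}, naming vertices by nonzero elements. For each $\beta$
in a basis over $\mathbb F_2$, split every current factor of $P$ by its gcd
with $\sum_{i<\ell}(\beta X)^{2^i}$, computed modulo that factor. The trace
form is nondegenerate, so every two roots are eventually separated. Since
Step~3 runs at most $k$ times, an update then takes time polynomial in $k$ and
$\log n$, within the same space. We have not tried to match the update times
$\tilde O(k)$ of~\cite{CCHM} and $\tilde O(1)$ of~\cite{CCEHMMV}, nor to recover
the maximal matching that~\cite{CCHM} obtains as a corollary.

\paragraph{The Promise.}
Lemma~\ref{lem:invariants} holds on every stream. The promise at intermediate
times serves only to bound the sizes of $L$ and $F$. It would be interesting to
know whether a deterministic algorithm can achieve $\tilde O(k^2)$ space when
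only the final graph has a small cover.

\end{document}
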